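\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[scale=0.73,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\heck}{\mathcal H}
\newcommand{\cD}{\mathscr D}
\newcommand{\cM}{\mathscr M}
\newcommand{\cN}{\mathscr N}
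\newcommand{\cF}{\mathscr F}
\newcommand{\cT}{\mathscr T}
\newcommand{\cA}{\mathscr A}
\newcommand{\cI}{\mathscr I}
\newcommand{\one}{\mathbf 1}
\newcommand{\Kb}{K^{\mathrm b}}
\newcommand{\IW}{{}^{I}W}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\pcan}[1]{{}^{p}\underline{H}_{#1}}
\newcommand{\leR}{\leqslant_R}

\title{Induction of $p$-Cells and of Module Categories\\ for Arbitrary Coxeter Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jensen and Patimo showed that right $p$-cells can be induced from a finite standard parabolic subgroup of a crystallographic Coxeter group. We prove this for every Coxeter system, every standard parabolic subgroup and every Hecke category over a field. The result is a special case of a theorem on arbitrary module categories over the Hecke category of the subgroup: we construct the induced category, classify its indecomposable objects and show that it categorifies the induced module. We also obtain positivity of the $p$-canonical basis in the hybrid basis in the same generality.
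\end{abstract}

\tableofcontents

\section{Introduction}

Let $(W,S)$ be a Coxeter system with Hecke algebra $\heck$. The Kazhdan--Lusztig basis partitions $W$ into right cells, each of which carries a representation of $\heck$ \cite{KL}. A Hecke category $\cD$ over a field of characteristic $p$ provides another basis, the $p$-canonical basis \cite{JW}, and hence another partition, into right $p$-cells \cite{Je}. These are hard to compute, so one would like to transport information about them from subgroups to $W$.

For $I\subseteq S$, let $W_I$, $\heck_I$ and $\cD_I$ be the standard parabolic subgroup, subalgebra and subcategory. Write $\IW$ for the set of shortest representatives of $W_I\backslash W$. Jensen and Patimo \cite{JP} proved that a right $p$-cell $C$ of $W_I$ gives a union $C\cdot\IW$ of right $p$-cells of $W$, which affords the induced module. They assume that $W$ is the Weyl group of a Kac--Moody group and that $W_I$ is finite. We remove both hypotheses.

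\begin{thm*}[Parabolic induction for right $p$-cells]
Let $(W,S)$ be any Coxeter system, $\cD$ any Hecke category for it, and $I\subseteq S$ any subset. For every right $p$-cell $C$ of $W_I$, the set $C\cdot\IW$ is a union of right $p$-cells of $W$, and the attached modules satisfy
\[ \heck[C\cdot\IW]\cong\heck_I[C]\otimes_{\heck_I}\heck . \]
This isomorphism comes from an equivalence $\cD[C\cdot\IW]\simeq\Ind\cD_I[C]$ of module categories.
\end{thm*}

The term \emph{Hecke category} is defined in \S\ref{secCat}. It covers Soergel bimodules, the diagrammatic category of Elias and Williamson, and Abe's bimodules. The realization need not be faithful or crystallographic, and $p$ is arbitrary.

Cell modules play no special role in the proof. The following theorem, which is our main result, applies to every module category. Its indecomposable objects are preordered by setting $M'\leqslant M$ if $M'$ is a summand of $MB$ for some $B$ in the acting category.

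\begin{thm*}[Parabolic induction for module categories]
Let $\cM$ be an additive, idempotent complete right $\cD_I$-module category with finite-dimensional morphism spaces. Let $\Ind\cM$ be the $\cD$-module category freely generated by $\cM$.
\begin{enumerate}
\item $\cM$ is a full subcategory of $\Ind\cM$. The indecomposable objects $N(M,y)$ of $\Ind\cM$ are parametrized by the pairs of an indecomposable $M\in\cM$ and an element $y\in\IW$.
\item The split Grothendieck group of $\Ind\cM$ is $[\cM]\otimes_{\heck_I}\heck$. The class of $N(M,y)$ is $[M]\otimes H_y$ plus a non-negative combination of terms $[M']\otimes H_z$ with $M'\leqslant M$ and $z<y$.
\item If $N(M',z)\leqslant N(M,y)$, then $M'\leqslant M$.
\end{enumerate}
\end{thm*}

For Kazhdan--Lusztig cells, induction is due to Barbasch and Vogan \cite{BV} for Weyl groups and to Geck \cite{Ge03} in general. Howlett and Yin \cite{HY} extended it from cells to arbitrary $W$-graphs, and the second theorem is a categorical counterpart of that extension. Induced cell modules of symmetric groups were categorified by Mazorchuk and Stroppel \cite{MS} using category $\mathcal O$. The case $C=\{e\}$ is the anti-spherical category of Libedinsky and Williamson \cite{LW22}. A different induction, in affine type $A$, is studied in \cite{MMV}.

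The key step in \cite{JP} is the positivity of the $p$-canonical basis in the hybrid basis $\{\pcan{x}H_y\}$. It is proved there by hyperbolic localization, following Grojnowski and Haiman \cite{GH}. Xie and Zhou \cite{XZ} recently proved this positivity for the Kazhdan--Lusztig basis of any Coxeter group and any $I$; see also \cite{GXZ,MSr}. They work with a reflection faithful real representation, and an infinite Coxeter group has no faithful realization over a finite field. Corollary~\ref{corPos} contains both positivity results.

Our proof takes place in the homotopy category. We show that every object of $\Ind\cM$ is an iterated extension of objects $M\Delta_y$, where $\Delta_y$ is a Rouquier complex and \emph{no cohomological shifts occur}. As in \cite{Ge03,XZ}, the inductive step follows the three cases of Deodhar's lemma. It follows that the inclusion $\cD_I\subseteq\cD$ has a right adjoint, and this adjoint computes all morphisms in $\Ind\cM$. For homotopy categories, such adjoints and the related semiorthogonal decompositions are known \cite{GHMN,ARV,Sa}. What we need is that they are compatible with the additive categories.

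\subsection{Structure of the Paper}

\begin{description}
\item[Section~\ref{secBack}] We list the properties of the Hecke category that we use, define $p$-cells, and derive the required facts about Rouquier complexes.
\item[Section~\ref{secInd}] We prove positivity and classify the indecomposable objects of an induced category. We then construct $\Ind\cM$, specialize to $p$-cells and give an example.
\end{description}

\section{Background}\label{secBack}

\subsection{Coxeter Systems and their Hecke Algebras}

Let $(W,S)$ be a Coxeter system with $S$ finite, with identity $e$, length function $\ell$ and Bruhat order $\leqslant$. Its Hecke algebra $\heck$ has the $\Z[v,v^{-1}]$-basis $\{H_w\}$, where $H_s^2=(v^{-1}-v)H_s+1$ and $H_xH_w=H_{xw}$ if lengths add. Let $\tau(h)$ be the coefficient of $H_e$ in $h$. Then $\tau(H_xH_{w^{-1}})=\delta_{x,w}$.

Fix any subset $I\subseteq S$. Each $w\in W$ factors uniquely as $xy$ with $x\in W_I$ and $y\in\IW$, and $\ell(w)=\ell(x)+\ell(y)$. So $\{H_y\}_{y\in\IW}$ is a basis of $\heck$ as a left $\heck_I$-module. By Deodhar's lemma \cite[Lemma 2.1.2]{GP}, for $y\in\IW$ and $s\in S$ either $ys\in\IW$, or $ys=ty>y$ for some $t\in I$.

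\subsection{Hecke Categories}\label{secCat}

Let $k$ be a field of characteristic $p\geqslant0$. Let $V$ be a finite-dimensional representation of $W$ over $k$ on which $s\in S$ acts by $\lambda\mapsto\lambda-\alpha_s^\vee(\lambda)\alpha_s$. Here $\alpha_s\in V$ and $\alpha_s^\vee\in V^*$ are non-zero and $\alpha_s^\vee(\alpha_s)=2$. Put $R=\mathrm{Sym}(V)$ with $V$ in degree $2$, and $\partial_s(f)=(f-s(f))/\alpha_s$.

Let $\cD$ be a $k$-linear, additive, idempotent complete monoidal category with a grading shift $(1)$ compatible with the product. We write the product as juxtaposition and suppress associators. Set $\Hom^\bullet(B,B')=\bigoplus_d\Hom(B,B'(d))$. Assume that $\End^\bullet(\one)=R$, and let $R$ act on morphisms by tensoring on the left. Suppose that objects $B_s$ are given for $s\in S$. For a word $\un w=(s_1,\dots,s_n)$ put $B_{\un w}=B_{s_1}\cdots B_{s_n}$, and let $\un w^{\rev}$ be the reversed word.

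\begin{defn}\label{defHecke}
We call $\cD$ a \emph{Hecke category} if the following hold.
\begin{enumerate}[label=(H\arabic*)]
\item Each $B_s$ is its own left and right dual. There are morphisms $\varepsilon_s\colon B_s\to\one(1)$ and $\eta_s\colon\one(-1)\to B_s$ such that, omitting shifts,
\[ \varepsilon_s\eta_s=\alpha_s,\qquad f\otimes\id_{B_s}-\id_{B_s}\otimes s(f)=\eta_s\,\partial_s(f)\,\varepsilon_s\quad(f\in R). \]
The complexes $\Delta_s=[B_s\xrightarrow{\varepsilon_s}\one(1)]$ and $\nabla_s=[\one(-1)\xrightarrow{\eta_s}B_s]$, with $B_s$ in degree $0$, are mutually inverse in the bounded homotopy category $\Kb(\cD)$.
\item There are objects $B_w$ ($w\in W$) such that the $B_w(d)$ are indecomposable and pairwise non-isomorphic, and every object is a finite sum of them. If $\un w$ is a reduced word for $w$, then $B_{\un w}$ is the sum of $B_w$ and of shifts of objects $B_u$ with $u<w$. The split Grothendieck ring $[\cD]$ is isomorphic to $\heck$, with $[\one(1)]=v$ and $[B_s]=H_s+v$.
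\item For all $B\in\cD$ we have $\sum_d\dim\Hom(B,\one(d))\,v^d=\tau([B])\,P$, where $P=\sum_d\dim R^d\,v^d$.
\end{enumerate}
\end{defn}

These are the one-colour relations together with the invertibility of $\Delta_s$ \cite{Ro}, Soergel's categorification theorem, and a special case of Soergel's Hom formula. They imply that $\cD$ is rigid, has finite-dimensional morphism spaces, and is Krull--Schmidt. Let $\cD_I$ be the full subcategory of sums of the $B_x(d)$ with $x\in W_I$. It is a Hecke category for $(W_I,I)$.

\begin{ex}
Conditions (H1)--(H3) hold for Soergel bimodules over a reflection faithful representation \cite{So} and for the diagrammatic category \cite[\S\S5--6]{EW}. They also hold for Abe's category \cite{Ab21}, whose standing assumption is satisfied when certain two-coloured quantum binomial coefficients vanish \cite{Ab24}. In particular, reducing the Cartan matrix $(-2\cos(\pi/m_{s,t}))$ modulo a prime above $p$ gives a Hecke category for every Coxeter system in every characteristic.

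The basis used in \cite{JP} comes from a diagrammatic Hecke category by \cite[Part III]{RW}. If necessary, one first enlarges the root datum so that no simple root or coroot vanishes modulo $p$. This does not change the characters of the parity sheaves.
\end{ex}

\subsection{The $p$-Canonical Basis and $p$-Cells}

Fix a Hecke category $\cD$. Its \emph{$p$-canonical basis} consists of the classes $\pcan{w}=[B_w]$. By (H2), $\pcan{w}-H_w$ is a combination of the $H_u$ with $u<w$.

A \emph{module category} over $\cD$ or $\cD_I$ will always be a $k$-linear, additive, idempotent complete category with finite-dimensional morphism spaces and a $k$-bilinear right action. Such a category is Krull--Schmidt. We put $M(d)=M\cdot\one(d)$, and we preorder the indecomposable objects as in the introduction.

Write $u\leR w$ if $B_u\leqslant B_w$ in the $\cD$-module category $\cD$. Equivalently, $\pcan{u}$ occurs in $\pcan{w}h$ for some $h\in\heck$. The equivalence classes of $\leR$ are the \emph{right $p$-cells}. Call $E\subseteq W$ \emph{closed} if $u\leR w\in E$ implies $u\in E$. In this case the sums of the $B_w(d)$ with $w\in E$ form a module category $\cD^E$.

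Let $\overline\Omega$ be the smallest closed set containing a subset $\Omega\subseteq W$. If $\overline\Omega\setminus\Omega$ is closed, for instance if $\Omega$ is a right $p$-cell, we set
\[ \cD[\Omega]=\cD^{\overline\Omega}\big/\cD^{\overline\Omega\setminus\Omega}. \]
Here we divide by the morphisms which factor through the subcategory. The Grothendieck group $\heck[\Omega]$ of $\cD[\Omega]$ is the usual subquotient of $\heck$, with basis $\{\pcan{w}\}_{w\in\Omega}$. For $W_I$ we write $\cD_I^E$, $\cD_I[\Omega]$ and $\heck_I[\Omega]$.

\subsection{Rouquier Complexes}

We write $\langle\,\cdots\rangle$ for the triangulated subcategory generated by a family of objects; a grading shift $d$ in such a family runs over $\Z$. The \emph{extension closure} of a family is the smallest strictly full subcategory which contains the family and $0$, and which contains the middle term of a distinguished triangle whenever it contains the outer terms. It need not be stable under $[1]$.

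For a word $\un w=(s_1,\dots,s_n)$ put $\Delta_{\un w}=\Delta_{s_1}\cdots\Delta_{s_n}$ and $\nabla_{\un w}=\nabla_{s_1}\cdots\nabla_{s_n}$. These complexes lie in degrees $\geqslant0$ and $\leqslant0$ respectively. Their degree $0$ term is $B_{\un w}$, and their other terms are sums of shifts of $B_{\un u}$ for proper subwords $\un u$. There are chain maps
\[ \Delta_{\un w}\xrightarrow{\ \pi\ }B_{\un w}\xrightarrow{\ \iota\ }\nabla_{\un w},\qquad\theta=\iota\pi, \]
given by the identity in degree $0$. The inverse of $\Delta_{\un w}$ is $\nabla_{\un w^{\rev}}$, so passing to duals exchanges these two complexes. We have distinguished triangles
\begin{equation}\label{eqTri}
\Delta_s\to B_s\to\one(1)\to,\qquad\qquad\Delta_s(-1)\to\Delta_sB_s\to\one\to .
\end{equation}
The second is the product of $\Delta_s$ with $\one(-1)\to B_s\to\nabla_s\to$.

The next proposition is known for Soergel bimodules \cite{Ro,LW14} and for the diagrammatic category \cite{ARV}. We deduce it from (H1)--(H3) in order to treat all Hecke categories at once.

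\begin{prop}\label{propRouquier}
\leavevmode
\begin{enumerate}
\item For a reduced word $\un w$, the objects $\Delta_{\un w}$ and $\nabla_{\un w}$ of $\Kb(\cD)$ depend only on $w$, up to isomorphism. We denote them by $\Delta_w$ and $\nabla_w$.
\item The $R$-module $\Hom^\bullet(\Delta_x,\nabla_w[i])$ is free of rank one if $x=w$ and $i=0$. Otherwise it is zero.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: for a word $\un x=(s_1,\dots,s_n)$, $B\in\cD$ and $i\neq0$, the $R$-module $\Hom^\bullet(\Delta_{\un x},B[i])$ is torsion.}
The homotopy $\eta_s$ shows that $\alpha_s\otimes\id_{\Delta_s}$ is homotopic to a chain map which vanishes in degree $1$, and which therefore factors through $\pi\colon\Delta_s\to B_s$. The homotopy $\eta_s\partial_s(f)$ shows that $f\otimes\id_{\Delta_s}$ is homotopic to $\id_{\Delta_s}\otimes s(f)$. Taking the product over the letters of $\un x$, we see that $f\otimes\id_{\Delta_{\un x}}$ factors through $B_{\un x}$ in $\Kb(\cD)$, where $f=\prod_js_1\cdots s_{j-1}(\alpha_{s_j})\neq0$. Since $\Hom^\bullet(B_{\un x},B[i])=0$, the element $f$ kills our module.

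\emph{Step 2: the induction.}
Assume that the proposition holds for elements of length $<n$. Let $\cT=\langle B_u(d):\ell(u)<n\rangle$. By (H2), $\cT$ contains $B_{\un u}$ for all words of length $<n$, and it is generated by the shifts of those with $\un u$ reduced. In particular $\cT$ is stable under duality.

For $m\leqslant n$ let $\cA_m$ and $\cA_m'$ be the extension closures of the $\Delta_u(d)$ and of the $\nabla_u(d)$ with $\ell(u)<m$. They lie in $\cT$. For $L\in\cA_n$ and $L'\in\cA_n'$ the inductive hypothesis gives:
\begin{equation}\label{eqFree}
\Hom^\bullet(L,L'[i])\text{ is zero for }i\neq0\text{ and free over }R\text{ for }i=0.
\end{equation}
By \eqref{eqTri} and (i) we have $\cA_mB_s\subseteq\cA_{m+1}$ for $m<n$. It follows by induction on $m$ that a reduced word $\un x$ of length $m\leqslant n$ gives triangles
\[ \Delta_{\un x}\xrightarrow{\pi}B_{\un x}\to L_{\un x}\to,\qquad L'_{\un x}\to B_{\un x}\to\nabla_{\un x}\to,\qquad L_{\un x}\in\cA_m,\ L_{\un x}'\in\cA'_m. \]
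Indeed, if $\un x=(\un x',s)$, apply the octahedral axiom to $\Delta_{\un x'}\Delta_s\to\Delta_{\un x'}B_s\to B_{\un x'}B_s$. The two cones are $\Delta_{\un x'}(1)$ and $L_{\un x'}B_s$. The second triangle is obtained by duality.

\emph{Step 3: let $\un x,\un w$ be reduced with $\ell(w)\leqslant\ell(x)=n$ and $w\neq x$. If the conclusion of \eqref{eqFree} holds for the pair $(L_{\un x},B_{\un w})$, then $\Hom^\bullet(\Delta_{\un x},B_{\un w}[i])=0$ for all $i$.}
The long exact sequence gives the vanishing for $i\neq0,-1$. For $i=-1$ it embeds our module in the free module $\Hom^\bullet(L_{\un x},B_{\un w})$, so the module vanishes by Step 1. The Hilbert series for $i=0$ is therefore the Euler characteristic, which is $\tau(H_x[B_{\un w^{\rev}}])P$ by (H3) and adjunction. This is zero, because $[B_{\un w^{\rev}}]$ is a combination of the $H_{u^{-1}}$ with $u\leqslant w$, and $x\not\leqslant w$.

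\emph{Step 4: conclusion.}
Let $\un x$ be reduced of length $n$. If $\ell(w)<n$, then $B_{\un w}\in\cA_n'$, and Step 3 applies. Hence $\Hom(\Delta_{\un x},\cT)=0$, and by duality $\Hom(\cT,\nabla_{\un x})=0$. This proves (ii) when exactly one of the two elements has length $n$.

If $\ell(w)=n$ and $w\neq x$, we now get $\Hom^\bullet(L_{\un x},B_{\un w}[i])\cong\Hom^\bullet(L_{\un x},L'_{\un w}[i])$, so Step 3 applies again. Since $L'_{\un w}\in\cT$, it gives $\Hom^\bullet(\Delta_{\un x},\nabla_{\un w}[i])=0$.

The composite $\Delta_{\un x}\to B_{\un x}\to B_x$ has its cone in $\cT$, and its source is left orthogonal to $\cT$. Any two such morphisms to $B_x$ factor uniquely through each other. This proves (i) for $\Delta$, and by duality for $\nabla$. Finally, the cone of $\theta$ lies in $\cT$ and $\Delta_x$ is invertible, so
\[ \Hom^\bullet(\Delta_x,\nabla_x[i])\cong\Hom^\bullet(\Delta_x,\Delta_x[i])\cong\Hom^\bullet(\one,\one[i]).\qedhere \]
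\end{proof}

From now on we fix a reduced word $\un w$ for every $w\in W$ and write $\pi_w,\iota_w,\theta_w$ for the maps above. By (H2), the cones of these three maps lie in $\langle B_u(d):u<w\rangle$. Induction on $w$ then gives
\begin{equation}\label{eqLower}
\langle B_u(d):u<w\rangle=\langle\Delta_u(d):u<w\rangle=\langle\nabla_u(d):u<w\rangle .
\end{equation}
In the same way $\Kb(\cD_I)$ is generated by the $\Delta_x(d)$, and also by the $\nabla_x(d)$, with $x\in W_I$. This includes the case $I=S$. We need one more familiar property of Rouquier complexes.

\begin{lem}\label{lemSlide}
If $y\in W$ and $s,t\in S$ satisfy $ys=ty>y$, then $\Delta_yB_s\cong B_t\Delta_y$.
\end{lem}

\begin{proof}
By (H3) we have $\Hom(\one(1),B_s)\cong\Hom(B_s,\one(-1))=0$. The first triangle in \eqref{eqTri} then shows that $\Hom(\one(1),\Delta_s[1])$ is one-dimensional and is spanned by the connecting morphism. So $B_s[1]$ is the cone of any non-zero morphism $\one(1)\to\Delta_s[1]$, and likewise for $t$. The triangulated autoequivalence $Y\mapsto\Delta_yY\Delta_y^{-1}$ fixes $\one(1)$, and it sends $\Delta_s$ to $\Delta_t$ by Proposition~\ref{propRouquier}(i). Hence it sends $B_s$ to $B_t$.
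\end{proof}

\section{Induction of $p$-Cells}\label{secInd}

Throughout this section $y$ and $z$ denote elements of $\IW$.

\subsection{Positivity Properties}

We first describe induced categories by a vanishing condition. Their existence and uniqueness are proved in \S\ref{secExist}.

\begin{defn}\label{defInd}
Let $\cN$ be a $\cD$-module category. Let $\cM\subseteq\cN$ be a strictly full subcategory which is stable under sums, summands and the action of $\cD_I$. We say that $\cN$ is \emph{induced from} $\cM$ if:
\begin{enumerate}[label=(I\arabic*)]
\item every object of $\cN$ is a summand of a finite sum of objects $MB$ with $M\in\cM$ and $B\in\cD$;
\item $\Hom_{\Kb(\cN)}(M,M'\nabla_z[i])=0$ for all $M,M'\in\cM$, $z\neq e$ and $i\in\Z$.
\end{enumerate}
\end{defn}

The basic example is that \emph{$\cD$ is induced from $\cD_I$}. Indeed, in this case $M\in\langle\Delta_x(d):x\in W_I\rangle$ and $M'\nabla_z\in\langle\nabla_{xz}(d):x\in W_I\rangle$, so (I2) follows from Proposition~\ref{propRouquier}.

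Let $\cN$ be induced from $\cM$. The letters $M,M',\dots$ denote objects of $\cM$. For $x\in W_I$, the complexes $M\Delta_x$ and $M\nabla_x$ have terms in $\cM$. If $xz<y$, then $z<y$. So \eqref{eqLower} gives:
\begin{equation}\label{eqCones}
\text{the cones of }M\pi_y\text{ and }M\theta_y\text{ lie in }\langle M'\Delta_z:z<y\rangle\text{ and in }\langle M'\nabla_z:z<y\rangle .
\end{equation}

\begin{lem}\label{lemOrth}
\leavevmode
\begin{enumerate}
\item If $Y\in\Kb(\cD)$ satisfies $\Hom(\Kb(\cD_I),Y)=0$, then $\Hom(M,M'Y[i])=0$ for all $i$.
\item We have $\Hom(M\Delta_y,M'\nabla_z[i])=0$ unless $y=z$ and $i=0$. The map $f\mapsto f\otimes\theta_y$ is a bijection from $\Hom(M,M')$ to $\Hom(M\Delta_y,M'\nabla_y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $\mathscr U=\langle\nabla_w(d):w\notin W_I\rangle$. We have $\Hom(\Kb(\cD_I),\mathscr U)=0$, and these two subcategories generate $\Kb(\cD)$. So they form a semiorthogonal decomposition, and $\mathscr U$ is the right orthogonal of $\Kb(\cD_I)$. Thus $Y\in\mathscr U$ and $M'Y\in\langle M''\nabla_z:z\neq e\rangle$. Now apply (I2).

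(ii) Let $y\neq z$ and $Y=\nabla_z\Delta_y^{-1}$. For $x\in W_I$ we have
\[ \Hom^\bullet(\Delta_x,Y[i])\cong\Hom^\bullet(\Delta_{xy},\nabla_z[i])=0. \]
By (i), $\Hom(M\Delta_y,M'\nabla_z[i])\cong\Hom(M,M'Y[i])=0$. For $y=z$, this vanishing, \eqref{eqCones} and the invertibility of $\Delta_y$ give bijections
\[ \Hom(M,M'[i])\to\Hom(M\Delta_y,M'\Delta_y[i])\to\Hom(M\Delta_y,M'\nabla_y[i]).\qedhere \]
\end{proof}

Let $\cF\subseteq\Kb(\cN)$ be the full subcategory of objects $N$ with the following properties:
\begin{itemize}
\item $\Hom(N,M\nabla_y[i])=0$ for all $M$, all $y$ and all $i\neq0$;
\item for each $y$, the functor $M\mapsto\Hom(N,M\nabla_y)$ on $\cM$ is isomorphic to $\Hom(F_yN,-)$ for some $F_yN\in\cM$;
\item the set $\supp N=\{y:F_yN\neq0\}$ is finite.
\end{itemize}
By Yoneda's lemma we obtain additive functors $F_y\colon\cF\to\cM$. Lemma~\ref{lemOrth} says that $M\Delta_y$ lies in $\cF$, with $F_y(M\Delta_y)=M$ and $F_z(M\Delta_y)=0$ for $z\neq y$. For $N\in\cF$ we define
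\[ \ch N=\sum_y\,[F_yN]\otimes H_y\ \in\ [\cM]\otimes_{\heck_I}\heck . \]

\begin{lem}\label{lemFlag}
\leavevmode
\begin{enumerate}
\item $\cF$ is closed under summands and extensions. If $N'\to N\to N''\to$ is a triangle with $N',N''\in\cF$, then $F_yN\cong F_yN'\oplus F_yN''$.
\item $\cF$ is the extension closure of the objects $M\Delta_y$. If $N\in\cF$ and $y$ is maximal in $\supp N$, there is a morphism $\varphi\colon(F_yN)\Delta_y\to N$ such that $F_y(\varphi)$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A summand of a representable functor is representable, because $\cM$ is idempotent complete. A triangle as in the statement gives the required vanishing for $N$, and an exact sequence of $k$-linear functors on $\cM$
\[ 0\to\Hom(F_yN'',-)\to\Hom(N,(-)\nabla_y)\to\Hom(F_yN',-)\to0 . \]
It splits, because representable functors are projective.

(ii) We use induction on $|\supp N|$. If the support is empty, then $\Hom(N,M\nabla_y[i])=0$ for all $M,y,i$. Hence $\Hom(N,MB[i])=0$ for all $B\in\cD$, and $N=0$ by (I1).

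Otherwise let $z$ be minimal in $\supp N$ and put $M=F_zN$. By \eqref{eqCones} and minimality, the universal morphism $N\to M\nabla_z$ factors through $M\theta_z$. Complete the resulting morphism to a triangle
\[ N_1\to N\to M\Delta_z\to . \]
By Lemma~\ref{lemOrth}(ii), the morphism $N\to M\Delta_z$ induces bijections on $\Hom(-,M'\nabla_z[i])$ for all $M'$ and $i$. So $N_1\in\cF$ has support $\supp N\setminus\{z\}$, and $N_1\to N$ induces an isomorphism under every $F_{z'}$ with $z'\neq z$. This proves the first claim.

Now let $y$ be maximal in $\supp N$. If $\supp N=\{y\}$, then $N_1=0$ and $N\cong(F_yN)\Delta_y$. Otherwise we can choose $z\neq y$, and we compose the morphism given by induction for $N_1$ with $N_1\to N$.
\end{proof}

The following proposition is the source of all our positivity statements.

\begin{prop}\label{propPos}
For $N\in\cF$ and $B\in\cD$ we have $NB\in\cF$ and $\ch(NB)=\ch(N)[B]$. In particular $\cN\subseteq\cF$. Moreover, $F_y(MB)$ is a summand of $MX$ for some $X\in\cD_I$.
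\end{prop}

\begin{proof}
Consider first $N=M\Delta_y$ and $B=B_s$. There are three cases.
\begin{enumerate}[label=(\alph*)]
\item If $ys\in\IW$ and $ys>y$, then \eqref{eqTri} gives a triangle $M\Delta_{ys}\to M\Delta_yB_s\to M(1)\Delta_y\to$.
\item If $ys\in\IW$ and $ys<y$, then $\Delta_y\cong\Delta_{ys}\Delta_s$, and \eqref{eqTri} gives a triangle $M(-1)\Delta_y\to M\Delta_yB_s\to M\Delta_{ys}\to$.
\item If $ys=ty$ with $t\in I$, then $M\Delta_yB_s\cong(MB_t)\Delta_y$ by Lemma~\ref{lemSlide}.
\end{enumerate}
In each case $M\Delta_yB_s$ lies in $\cF$ and has character $[M]\otimes H_y(H_s+v)$. By Lemma~\ref{lemFlag}, the first assertion follows for all $N\in\cF$ and $B=B_s$, and hence for all $B=B_{\un w}(d)$. Every $B$ is a summand of a sum of such objects, so $NB\in\cF$. Their classes span $\heck$, so the character formula holds by additivity. Since $\cM\subseteq\cF$, condition (I1) gives $\cN\subseteq\cF$.

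For the last assertion, let $\cM_0$ consist of the summands of the objects $MX$ with $X\in\cD_I$. By (a)--(c), the extension closure of $\{M'\Delta_z:M'\in\cM_0,\ z\in\IW\}$ is stable under all $B_s$ and all grading shifts. It contains $M$, and $F_y$ maps it into $\cM_0$ by Lemma~\ref{lemFlag}(i). This proves the claim for $B=B_{\un w}(d)$, and hence for sums and summands of these.
\end{proof}

\subsection{Indecomposable Objects}

We classify the indecomposable objects by their leading terms, as one does for tilting modules or parity sheaves \cite{JMW}.

\begin{thm}\label{thmStruct}
Let $\cN$ be induced from $\cM$.
\begin{enumerate}
\item If $M\in\cM$ is indecomposable, then $MB_{\un y}$ has a unique indecomposable summand $N(M,y)$ whose support contains $y$. Up to isomorphism, every indecomposable object of $\cN$ is of this form for a unique pair $(M,y)$.
\item There are integers $r_{M',z}\geqslant0$, depending on $(M,y)$ and almost all zero, such that
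\[ \ch N(M,y)=[M]\otimes H_y+\sum_{z<y}\ \sum_{M'\leqslant M}r_{M',z}\,[M']\otimes H_z . \]
\item The map $\ch\colon[\cN]\to[\cM]\otimes_{\heck_I}\heck$ is an isomorphism of right $\heck$-modules.
\item We have $N(M',z)\leqslant M$ in $\cN$ if and only if $M'\leqslant M$ in $\cM$. In particular, $N(M',z)\leqslant N(M,y)$ implies $M'\leqslant M$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By \eqref{eqCones} and Lemma~\ref{lemOrth}, the support of $MB_{\un y}$ is contained in $\{z:z\leqslant y\}$, and $F_y(M\pi_y)$ is an isomorphism. We use it to identify $F_y(MB_{\un y})$ with $M$. The universal morphism is then $M\iota_y$. Since $M$ is indecomposable, exactly one summand $N(M,y)$ in a Krull--Schmidt decomposition of $MB_{\un y}$ is not killed by $F_y$. It determines $y$, the largest element of its support, and it determines $M\cong F_yN(M,y)$.

Now let $N\in\cN$ be indecomposable, and let $y$ be maximal in $\supp N$. Choose an indecomposable $M$ and morphisms $f\colon M\to F_yN$ and $g\colon F_yN\to M$ with $gf=\id$. We lift both of them to $\cN$.

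The morphism $g$ corresponds to a chain map $N\to M\nabla_y$. As $N$ lies in degree $0$, this map equals $(M\iota_y)\circ b$ for some $b\colon N\to MB_{\un y}$, and $F_y(b)=g$. With $\varphi$ as in Lemma~\ref{lemFlag}(ii), the chain map
\[ \varphi\circ\big((F_y(\varphi)^{-1}f)\Delta_y\big)\colon M\Delta_y\to N \]
is sent to $f$ by $F_y$. As $N$ lies in degree $0$, it equals $a\circ(M\pi_y)$ for some $a\colon MB_{\un y}\to N$, and $F_y(a)=f$. Consider the endomorphism
\[ N(M,y)\hookrightarrow MB_{\un y}\xrightarrow{\ a\ }N\xrightarrow{\ b\ }MB_{\un y}\twoheadrightarrow N(M,y). \]
The functor $F_y$ sends it to the identity, so it is not nilpotent. The algebra $\End N(M,y)$ is local and finite-dimensional, so the endomorphism is invertible. Thus $N(M,y)$ is a summand of $N$, and the two are isomorphic.

(ii) The object $F_zN(M,y)$ is a summand of $F_z(MB_{\un y})$. By Proposition~\ref{propPos}, its indecomposable summands $M'$ satisfy $M'\leqslant M$.

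(iii) The map is $\heck$-linear by Proposition~\ref{propPos}. The elements $[M]\otimes H_y$ with $M$ indecomposable form a $\Z$-basis of the target. By (ii) and induction on $\ell(y)$, so do the elements $\ch N(M,y)$.

(iv) If $N(M',z)$ is a summand of $MB$, then $M'\cong F_zN(M',z)$ is a summand of $F_z(MB)$. Hence $M'\leqslant M$ in $\cM$ by Proposition~\ref{propPos}. The converse follows from $N(M',z)\leqslant M'$, and the last claim from $N(M,y)\leqslant M$.
\end{proof}

\subsection{Construction of the Induced Category}\label{secExist}

We apply the results above to the pair $\cD_I\subseteq\cD$. Since $\nabla_e=\one$, the functor $F_e\colon\cD\to\cD_I$ is left adjoint to the inclusion. Duality is an anti-equivalence of $\cD$ which restricts to one of $\cD_I$. Therefore \emph{the inclusion $\cD_I\subseteq\cD$ has a right adjoint} $\Gamma$. Let $\gamma_B\colon\Gamma B\to B$ be the counit.

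\begin{lem}\label{lemCrit}
In Definition~\ref{defInd}, condition \textup{(I2)} is equivalent to the following one.
\begin{enumerate}[label=\textup{(I2$'$)}]
\item For all $M,M'\in\cM$ and $B\in\cD$, composition with $M'\gamma_B$ is a bijection
\[ \Hom(M,M'\,\Gamma B)\to\Hom(M,M'B). \]
\end{enumerate}
\end{lem}

\begin{proof}
The cone of $\gamma_B$ is right orthogonal to $\Kb(\cD_I)$. So (I2) implies (I2$'$) by Lemma~\ref{lemOrth}(i). For the converse, apply $\Gamma$ termwise to complexes; this gives a right adjoint to $\Kb(\cD_I)\subseteq\Kb(\cD)$. For $z\neq e$ we have $\Hom(\Kb(\cD_I),\nabla_z)=0$, so $\Gamma\nabla_z$ is contractible. By (I2$'$), $\Hom(M,M'\nabla_z[i])\cong\Hom(M,M'\,\Gamma\nabla_z[i])=0$.
\end{proof}

Now let $\cM$ be any $\cD_I$-module category, which we may take to be strict. We use the standard description of the relative tensor product of $\cM$ and $\cD$ over $\cD_I$ by coends. Its objects are the pairs $(M,B)$ with $M\in\cM$ and $B\in\cD$. The morphisms $(M,B)\to(M',B')$ are spanned by bilinear symbols
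\[ [g,\beta],\qquad g\colon M\to M'X,\quad\beta\colon XB\to B',\quad X\in\cD_I . \]
The relations are $[M'\psi\circ g,\beta]=[g,\beta\circ\psi B]$ for morphisms $\psi$ in $\cD_I$. If $[g',\beta']$ has middle object $X'$, we set
\[ [g',\beta']\circ[g,\beta]=[g'X\circ g,\ \beta'\circ X'\beta]. \]
By the interchange law this is well defined, and it is associative with identities $[\id_M,\id_B]$. The category $\cD$ acts by $(M,B)Y=(M,BY)$ and $[g,\beta]\otimes\chi=[g,\beta\otimes\chi]$. We define $\Ind\cM$ to be the idempotent completion of the additive envelope of this category.

\begin{thm}\label{thmExist}
Let $\cM$ be a $\cD_I$-module category.
\begin{enumerate}
\item The assignment $M\mapsto(M,\one)$ is a fully faithful $\cD_I$-module functor, and $\Ind\cM$ is a $\cD$-module category induced from its essential image.
\item Every $\cD_I$-module functor $G$ from $\cM$ to a $\cD$-module category extends to a $\cD$-module functor on $\Ind\cM$, uniquely up to isomorphism.
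\item If $\cN$ is induced from $\cM$, the resulting functor $\Ind\cM\to\cN$ is an equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For $X\in\cD_I$ consider $[\id_{MX},\id_X]\colon(MX,\one)\to(M,X)$. This morphism is natural in $M$ and $X$ and is compatible with products in $\cD_I$. Let $X^\vee$ be the dual of $X$, with $\mathrm{coev}\colon\one\to XX^\vee$ and $\mathrm{ev}\colon X^\vee X\to\one$. By the zigzag identities, $[M\,\mathrm{coev},\mathrm{ev}]$ is an inverse. So we have a module functor.

Every $\beta\colon X\to B$ with $X\in\cD_I$ is uniquely of the form $\gamma_B\beta^\flat$. Hence
\[ \Hom_{\cM}(M,M'\,\Gamma B)\to\Hom\big((M,\one),(M',B)\big),\qquad g\mapsto[g,\gamma_B], \]
is a bijection, with inverse $[g,\beta]\mapsto M'\beta^\flat\circ g$. For $B=\one$ this is full faithfulness, and in general it is (I2$'$). By rigidity,
\begin{equation}\label{eqRigid}
\Hom\big((M,B),(M',B')\big)\cong\Hom\big((M,\one),(M',B'B^\vee)\big),
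\end{equation}
so all morphism spaces are finite-dimensional. Condition (I1) holds by construction.

(ii) Send $(M,B)$ to $G(M)B$ and $[g,\beta]$ to $G(M')\beta\circ G(g)B$. This respects the relations, the composition and the action. It is forced, because $(M,B)=(M,\one)B$ and $[g,\beta]$ is the composite $(M,B)\to(M'X,B)\cong(M',XB)\to(M',B')$.

(iii) Both categories satisfy (I2$'$), so the functor is bijective on $\Hom((M,\one),(M',B))$. It is fully faithful by \eqref{eqRigid}, and essentially surjective by (I1).
\end{proof}

Theorems~\ref{thmStruct} and \ref{thmExist} prove the second theorem of the introduction. To pass to cells, we need to know that induction commutes with subcategories and quotients.

\begin{prop}\label{propSubquot}
Let $\cN$ be induced from $\cM$.
\begin{enumerate}
\item Let $\cM'\subseteq\cM$ be a strictly full subcategory stable under sums, summands and $\cD_I$. Then the sums of the $N(M,y)$ with $M\in\cM'$ form a $\cD$-module category which is induced from $\cM'$.
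\item Let $\cI$ be a $\cD_I$-stable ideal of morphisms in $\cM$. Let $\cI\cD$ be the ideal of $\cN$ generated by the morphisms $fY$ with $f\in\cI$ and $Y\in\cD$. Then $\cM/\cI\to\cN/\cI\cD$ is fully faithful, and $\cN/\cI\cD$ is induced from $\cM/\cI$. The quotient functor sends $N(M,y)$ to $N(M,y)$ if $\id_M\notin\cI$, and to zero otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The subcategory is $\cD$-stable by Theorem~\ref{thmStruct}(iv). It satisfies (I1) by the definition of $N(M,y)$, and it inherits (I2).

(ii) The quotients are idempotent complete, since idempotents lift along surjections of finite-dimensional algebras. A morphism $M\to M'B$ in $\cI\cD$ is a sum of composites
\[ M\to M_1Y\xrightarrow{\ fY\ }M_2Y\to M'B,\qquad f\in\cI . \]
By (I2$'$) the first arrow factors through $M_1\gamma_Y$. We have $fY\circ M_1\gamma_Y=M_2\gamma_Y\circ f\,\Gamma Y$, and $f\,\Gamma Y\in\cI$. By (I2$'$) again, the resulting morphism $M_2\,\Gamma Y\to M'B$ factors through $M'\gamma_B$. So the bijection (I2$'$) identifies $\cI(M,M'\,\Gamma B)$ with $\cI\cD(M,M'B)$. Taking $B=\one$ gives full faithfulness, and (I2$'$) descends to the quotients. Condition (I1) is clear.

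The quotient functor is full, so it sends an indecomposable object to an indecomposable object or to zero. It commutes with $\ch$, because $\ch$ is $\heck$-linear and $[\cM]$ generates $[\cN]$. If $\id_M\notin\cI$, the image of $N(M,y)$ is therefore a summand of $MB_{\un y}$ with $y$ in its support. If $\id_M\in\cI$, then $MB_{\un y}$ becomes zero.
\end{proof}

\subsection{Main Result}

We return to the pair $\cD_I\subseteq\cD$. Here $[\cD_I]\otimes_{\heck_I}\heck=\heck$. The map $\ch$ is $\heck$-linear and sends $\one$ to $1$, so $\ch B=[B]$.

\begin{cor}\label{corPos}
For $x\in W_I$ and $y\in\IW$ we have $N(B_x,y)\cong B_{xy}$, and
\[ \pcan{xy}=\pcan{x}H_y+\sum_{z<y}\ \sum_{\substack{u\in W_I\\ u\leR x\text{ in }W_I}}{}^pr^I_{uz,xy}\ \pcan{u}H_z,\qquad{}^pr^I_{uz,xy}\in\Z_{\geqslant0}[v,v^{-1}]. \]
Moreover, for every $w\in W$ the product $\pcan{x}H_y\cdot\pcan{w}$ has coefficients in $\Z_{\geqslant0}[v,v^{-1}]$ with respect to the hybrid basis $\{\pcan{u}H_z\}$.
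\end{cor}

\begin{proof}
The class of $B_xB_{\un y}$ is $H_{xy}$ plus terms lower in the Bruhat order, so $B_{xy}$ is a summand of $B_xB_{\un y}$. Since $H_{xy}$ occurs in $\pcan{xy}$, we have $y\in\supp B_{xy}$. Thus $B_{xy}\cong N(B_x,y)$, and the formula is Theorem~\ref{thmStruct}(ii). The last product is the character of $B_x\Delta_yB_w$, which lies in $\cF$ by Proposition~\ref{propPos}.
\end{proof}

\begin{thm}[Parabolic induction for right $p$-cells]\label{thmMain}
Let $x,u\in W_I$ and $y,z\in\IW$, and let $C$ be a right $p$-cell of $W_I$.
\begin{enumerate}
\item We have $uz\leR x$ in $W$ if and only if $u\leR x$ in $W_I$. In particular, $uz\leR xy$ in $W$ implies $u\leR x$ in $W_I$.
\item The set $C\cdot\IW$ is a union of right $p$-cells, and $\cD[C\cdot\IW]\simeq\Ind\cD_I[C]$ as $\cD$-module categories.
\item There is an isomorphism of right $\heck$-modules $\heck[C\cdot\IW]\cong\heck_I[C]\otimes_{\heck_I}\heck$.
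\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Theorem~\ref{thmStruct}(iv) and Corollary~\ref{corPos}.

Let $J$ be the smallest closed subset of $W_I$ containing $C$, and put $J'=J\setminus C$. By (i), the sets $J\cdot\IW$ and $J'\cdot\IW$ are closed in $W$, and the first is the smallest closed set containing $C\cdot\IW$. Their difference $C\cdot\IW$ is therefore a union of right $p$-cells.

By Proposition~\ref{propSubquot}(i), $\cD^{J\cdot\IW}$ is induced from $\cD_I^J$, and $\cD^{J'\cdot\IW}$ is induced from $\cD_I^{J'}$. Let $\cI$ be the ideal of morphisms in $\cD_I^J$ which factor through $\cD_I^{J'}$. By (I1) for the second pair, $\cI\cD$ consists of the morphisms which factor through $\cD^{J'\cdot\IW}$. So $\cD[C\cdot\IW]$ is induced from $\cD_I[C]$ by Proposition~\ref{propSubquot}(ii). Now (ii) follows from Theorem~\ref{thmExist}(iii), and (iii) from Theorem~\ref{thmStruct}(iii).
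\end{proof}

The categorical statement also shows that the decomposition of $C\cdot\IW$ into $p$-cells depends only on the module category of $C$, and even only on a quotient of it. For Kazhdan--Lusztig cells compare \cite{Ge06}.

\begin{cor}
Let $C,C'$ be right $p$-cells of $W_I$. Let $\cI$ and $\cI'$ be $\cD_I$-stable ideals in $\cD_I[C]$ and $\cD_I[C']$ which contain the identity of no non-zero object. Suppose that an equivalence of module categories $\cD_I[C]/\cI\simeq\cD_I[C']/\cI'$ sends each $B_x$ to a shift of $B_{\delta(x)}$. Then $xy\mapsto\delta(x)y$ is an isomorphism of preordered sets $C\cdot\IW\to C'\cdot\IW$.
\end{cor}

\begin{proof}
By Proposition~\ref{propSubquot}(ii), the quotient functor $\cD[C\cdot\IW]\to\Ind(\cD_I[C]/\cI)$ sends $B_{xy}$ to $N(B_x,y)$. It is thus a bijection on indecomposable objects, and so it identifies the two preorders. The same holds for $C'$. By Theorem~\ref{thmExist} the given equivalence extends to the induced categories, where it sends $N(B_x,y)$ to a shift of $N(B_{\delta(x)},y)$.
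\end{proof}

\begin{remark}
Theorem~\ref{thmMain} does not extend to reflection subgroups, or even to conjugates of standard parabolic subgroups. Take type $A_2$ with $S=\{s,t\}$ and $p=0$. The subgroup $\{e,sts\}$ has shortest coset representatives $e,s,t$, and its cell $\{sts\}$ gives the set $\{sts,st,ts\}$. This is not a union of right cells, since $st$ and $s$ lie in the same one.
\end{remark}

\begin{remark}
For $p=0$ and a general $\cM$, we do not claim that the classes of the $N(M,y)$ form the basis of Howlett and Yin. We also do not treat the unequal parameters allowed in \cite{Ge03}.
\end{remark}

\subsection{An example: an infinite parabolic subgroup in rank $3$}

Let $p>0$, and consider the Kac--Moody realization with Cartan matrix
\[ \begin{pmatrix}2&-2&0\\-2&2&-1\\0&-1&2\end{pmatrix}. \]
Number the simple reflections $1,2,3$ and take $I=\{1,2\}$. The group $W_I$ has type $\widetilde A_1$, so it is not covered by \cite{JP}.

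For $r\in I$ and $n\geqslant1$, let $x_{r,n}\in W_I$ be the element of length $n$ beginning with $r$. By \cite[\S5]{JW}, the Kazhdan--Lusztig element of $x_{r,m}$ occurs in $\pcan{x_{r,n}}$ with the multiplicity of the Weyl module of highest weight $m-1$ in the tilting $\mathrm{SL}_2$-module $T(n-1)$. For $s\in I$, right multiplication of $\pcan{x_{r,n}}$ by $H_s+v$ either scales it by $v+v^{-1}$ or corresponds to tensoring with $T(1)$. The non-zero thick tensor ideals of tilting modules are spanned by the $T(\lambda)$ with $\lambda\geqslant p^j-1$, for $j\geqslant 0$ (see \cite{An}). Hence the right $p$-cells of $W_I$ are $\{e\}$ and
\[ C_{r,j}=\{x_{r,n}:p^j\leqslant n<p^{j+1}\}\qquad(r\in I,\ j\geqslant0). \]
By Theorem~\ref{thmMain}, each set $C_{r,j}\cdot\IW$ is a union of right $p$-cells of $W$. Its module is induced from an $\heck_I$-module of rank $p^j(p-1)$. For $p=2$ the set $C_{1,0}\cdot\IW$ contains $1$ but not $12$, so it is not a union of Kazhdan--Lusztig right cells.

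We can also induce categories which are not defined by cells. Take Abe's category $\cD$, and let $\cM$ be the category of graded free right $R$-modules of finite rank, with action $M\otimes_RB$. Then $[\cM]$ has rank one and $H_s$ acts on it by $v^{-1}$ for $s\in I$. So $\Ind\cM$ categorifies the spherical module. That module thereby acquires a $p$-canonical basis indexed by $\IW$, with non-negative structure constants and non-negative coefficients in the standard basis. This works for all $(W,S)$ and all $I$, whereas the diagrammatic spherical category of \cite{Fe} requires $W_I$ to be finite.

\begin{thebibliography}{GHMN19}
\small
\bibitem[Abe21]{Ab21} N. Abe, \emph{A bimodule description of the Hecke category}, Compos. Math. 157 (2021).
\bibitem[Abe24]{Ab24} N. Abe, \emph{A homomorphism between Bott--Samelson bimodules}, Nagoya Math. J. (2024).
\bibitem[ARV20]{ARV} P. N. Achar, S. Riche and C. Vay, \emph{Mixed perverse sheaves on flag varieties for Coxeter groups}, Canad. J. Math. 72 (2020).
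\bibitem[And04]{An} H. H. Andersen, \emph{Cells in affine Weyl groups and tilting modules}, Adv. Stud. Pure Math. 40 (2004).
\bibitem[BV83]{BV} D. Barbasch and D. Vogan, \emph{Primitive ideals and orbital integrals in complex exceptional groups}, J. Algebra 80 (1983).
\bibitem[EW16]{EW} B. Elias and G. Williamson, \emph{Soergel calculus}, Represent. Theory 20 (2016).
\bibitem[Fel25]{Fe} T. Fell, \emph{The diagrammatic spherical category}, arXiv:2512.24541.
\bibitem[GXZ26]{GXZ} K. Gan, X. Xie and Q. Zhou, \emph{Relative Rouquier linearity and inverse hybrid Kazhdan--Lusztig positivity}, arXiv:2611.00882.
\bibitem[Gec03]{Ge03} M. Geck, \emph{On the induction of Kazhdan--Lusztig cells}, Bull. London Math. Soc. 35 (2003).
\bibitem[Gec06]{Ge06} M. Geck, \emph{Relative Kazhdan--Lusztig cells}, Represent. Theory 10 (2006).
\bibitem[GP00]{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.
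\bibitem[GHMN19]{GHMN} E. Gorsky, M. Hogancamp, A. Mellit and K. Nakagane, \emph{Serre duality for Khovanov--Rozansky homology}, Selecta Math. 25 (2019).
\bibitem[GH07]{GH} I. Grojnowski and M. Haiman, \emph{Affine Hecke algebras and positivity of LLT and Macdonald polynomials}, preprint, 2007.
\bibitem[HY03]{HY} R. B. Howlett and Y. Yin, \emph{Inducing $W$-graphs}, Math. Z. 244 (2003).
\bibitem[Jen20]{Je} L. T. Jensen, \emph{The ABC of $p$-cells}, Selecta Math. 26 (2020).
\bibitem[JP19]{JP} L. T. Jensen and L. Patimo, \emph{On the induction of $p$-cells}, arXiv:1911.08969.
\bibitem[JW17]{JW} L. T. Jensen and G. Williamson, \emph{The $p$-canonical basis for Hecke algebras}, Contemp. Math. 683 (2017).
\bibitem[JMW14]{JMW} D. Juteau, C. Mautner and G. Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. 27 (2014).
\bibitem[KL79]{KL} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).
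\bibitem[LW14]{LW14} N. Libedinsky and G. Williamson, \emph{Standard objects in 2-braid groups}, Proc. London Math. Soc. 109 (2014).
\bibitem[LW22]{LW22} N. Libedinsky and G. Williamson, \emph{The anti-spherical category}, Adv. Math. 405 (2022).
\bibitem[MMV25]{MMV} M. Mackaay, V. Miemietz and P. Vaz, \emph{Induction for extended affine type A Soergel bimodules: first steps}, arXiv:2507.02347.
\bibitem[MSr26]{MSr} V. Mazorchuk and S. Srivastava, \emph{Hybrid Kazhdan--Lusztig basis and parabolic induction}, arXiv:2609.10152.
\bibitem[MSt08]{MS} V. Mazorchuk and C. Stroppel, \emph{Categorification of (induced) cell modules and the rough structure of generalised Verma modules}, Adv. Math. 219 (2008).
\bibitem[RW18]{RW} S. Riche and G. Williamson, \emph{Tilting modules and the $p$-canonical basis}, Ast\'erisque 397 (2018).
\bibitem[Rou06]{Ro} R. Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. 406 (2006).
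\bibitem[San26]{Sa} C. Sandvik, \emph{Relative Serre duality for Coxeter groups}, arXiv:2604.06084.
\bibitem[Soe07]{So} W. Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu 6 (2007).
\bibitem[XZ26]{XZ} X. Xie and Q. Zhou, \emph{Parabolic filtrations of Soergel bimodules}, arXiv:2610.33490.
\end{thebibliography}

\end{document}
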